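\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\kk{\mathfrak k}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{An effective Mostow--Palais theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
\noindent{\bf Abstract.} Mostow and Palais proved that a closed manifold acted on by a compact Lie group embeds
equivariantly into a representation, but gave no bound on its dimension. For a connected group we show that dimension
$(2m+1)(C/\eps)^d$ suffices. Here $m$ is the dimension of the manifold, $d$ is that of a principal orbit, $\eps$ is the
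{\it minimal period} of the action, and $C$ is an absolute constant. Up to the value of $C$, this bound is optimal.
\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction}

\subsection{General context}

Let a compact Lie group $G$ act smoothly on a closed connected manifold $M$ of dimension $m$. By a theorem of
Mostow \cite{Mo} and Palais \cite{Pa}, there is an equivariant embedding of $M$ into a finite-dimensional real
$G$-module. We write $N(M)$ for the least dimension of such a module. For the trivial action, Whitney's theorem bounds
$N(M)$ linearly in $m$. The problem is to find a bound for an arbitrary action.

Wang, Lim and Ye \cite{WLY} recently pointed out that, unlike the theorems of Whitney and Nash, the Mostow--Palais
theorem has no known effective version. They computed the minimal dimension for a list of homogeneous spaces of
classical groups, which includes Grassmann, flag and Stiefel manifolds.

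Two other lines of work are related to the problem. Wasserman \cite{Wa} proved that if every point of $M$ has an
invariant neighbourhood which embeds into a power of a module $W$, then $M$ embeds into $W^{2m+1}$. This leaves the size
of $W$ undetermined. Next, one can embed $M$ by means of the eigenspaces of the Laplacian of an invariant metric, in
the spirit of \cite{BBG}. Bates \cite{Ba} and Portegies \cite{Po} bound the number of eigenfunctions needed in terms of
Ricci curvature, injectivity radius and volume. Such bounds depend on the choice of a metric, and they grow with the
topological complexity of $M$ even when the action is trivial.

Some invariant of the action has to enter the answer. Indeed, $N(M)$ is already unbounded among the transitive actions
of $SU(2)\times SU(2)$ on $S^2\times S^3$ (Remark \ref{rem-S2S3}). We show that a single number is enough.

\subsection{Description of the main results}

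Assume that $G$ is connected, with Lie algebra $\g$. If $G$ is semisimple, we let $\|X\|$ be the spectral radius of
$\ad X$. The general case is explained in \S~\ref{sec-not}. The {\it minimal period} of the action is
$$
\eps(M):=\inf\Big(\{2\pi\}\cup\big\{\,\|X\|\ :\ \exp(X)x=x\textrm{ and }X\cdot x\neq0\textrm{ for some }x\in M\,\big\}\Big)\,,
$$
where $X\cdot x\in T_xM$ is the value at $x$ of the vector field generated by $X$. In other words, it is the shortest
time after which a non-constant orbit of a one-parameter subgroup of unit speed closes up, capped at $2\pi$. It is
positive (see \S~\ref{sec-lower}), and it depends only on the isotropy groups of the action.

\begin{thm}\label{thm-main}
There is an absolute constant $C$ with the following property. Let a compact connected Lie group act smoothly on a
closed connected $m$-manifold $M$, with principal orbits of dimension $d$ and minimal period $\eps$. Then
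$$
N(M)\leq(2m+1)\left(\frac{C}{\eps}\right)^{d}\,.
$$
\end{thm}

The bound does not involve the dimension of the group, the number of orbit types, or the topology of $M$.
It is optimal in the following senses.

\begin{thm}\label{thm-sharp}
(1) For all integers $d,k\geq1$ and $\ell\geq2$ there is an action of a $d$-dimensional torus, with $d$-dimensional
orbits, $m=3d+2k$ and $\eps=2\pi/\ell$, such that $N(M)\geq k\,(2\pi/\eps)^d$. When $m\geq4d$, this is at least
$\frac m8(2\pi/\eps)^d$.

(2) For all integers $k\geq2$ and $\ell\geq1$ there is a homogeneous space $M$ of $SU(2)^k$, with $d=3k$ and
$\eps=2\pi/\ell$, such that $N(M)\geq(1+2\pi/\eps)^{d/3}$.

(3) For every action of a semisimple group on a manifold of positive dimension, $N(M)\geq2\pi/\eps(M)$.
\end{thm}

The minimal period is often easy to estimate, and one then gets bounds in which it does not appear.

\begin{cor}\label{cor-main}
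Assume that $G$ is connected and semisimple and acts non-trivially on $M$.

(1) If all isotropy groups are finite of exponent at most $\kappa$, then $N(M)\leq(2m+1)(C\kappa)^d$.

(2) If all isotropy groups have a semisimple (or trivial) identity component and a component group of exponent at most
$\kappa$, then $N(M)\leq(2m+1)(C\kappa d^2)^d$.

(3) If the action is transitive, $M$ is simply connected and $b_2(M)=0$, then $N(M)\leq(2d+1)(Cd^2)^d$.
\end{cor}

\subsection{Plan of the paper}

Section \ref{sec-2} studies a Finsler metric on homogeneous spaces of $G$. The point is that all estimates depend on
the dimension of the space and not on that of $G$. In Section \ref{sec-3} we define a module $W$ from the large
eigenvalues of an averaging operator on {\it one} principal orbit. This is a quantitative form of the argument of Peter
and Weyl \cite{PW}. The main work is done in Section \ref{sec-4}, where we show that $W$ accounts for {\it all} orbits
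and {\it all} slices of $M$ at once. Section \ref{sec-5} contains the estimates for the minimal period and the examples.
We assemble the proofs in Section \ref{sec-6}.

\subsection{Notation and conventions}\label{sec-not}

Unless otherwise stated, $G$ is compact and connected, and modules are real, with an invariant inner product.
We fix an isomorphism of the identity component of the centre of $G$ with $(\R/2\pi\Z)^c$. This gives coordinates
$X_1,\dots,X_c$ on the centre of $\g$, which we extend by zero on $[\g,\g]$. We set
$$
\|X\|:=\max\big(\textrm{spectral radius of }\ad X,\ |X_1|,\dots,|X_c|\big)\,.
$$
The results hold for any choice of the isomorphism. The spectral radius of the skew-symmetric operator $\ad X$ is its
operator norm. Hence $\|\cdot\|$ is an $\Ad$-invariant norm, and $\|[X,Y]\|\leq2\|X\|\,\|Y\|$.

With $\eps=\eps(M)$, every isotropy group $H$ of $M$, with Lie algebra $\h$, satisfies
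\begin{equation}\label{eq-period}
\exp X\in H\quad\textrm{and}\quad\|X\|<\eps\qquad\Longrightarrow\qquad X\in\h\,.
\end{equation}

We use two standard facts about smooth actions \cite{Br}. The {\it slice theorem} says that a point $x$ with isotropy
group $H$ has an invariant neighbourhood isomorphic to $G\times_HS$, where the $H$-module $S$ is the normal space to
the orbit at $x$. The {\it principal orbit theorem} says that there is an orbit type $P$ whose orbits fill an open
dense subset of $M$, and that $P$ maps equivariantly onto every orbit.

\section{A Finsler metric on homogeneous spaces}\label{sec-2}

\subsection{The metric}

In a normed Lie algebra with $\|[X,Y]\|\leq2\|X\|\,\|Y\|$, the Hausdorff series $X*Y$ is dominated by a universal
convergent series \cite[Ch.~II, \S~7]{Bo}. Every term of $X*Y-X-Y$ involves both variables. We can therefore fix an
{\bf absolute} constant $a\in(0,1)$ such that, whenever $\|X\|,\|Y\|\leq a$,
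\begin{equation}\label{eq-BCH}
\exp X\exp Y=\exp(X*Y)\qquad\textrm{and}\qquad\|X*Y-X-Y\|\leq\tfrac1{100}\min\big(\|X\|,\|Y\|\big)\,.
\end{equation}

For $g\in G$, let $|g|$ be the infimum of $\sum_i\|Y_i\|$ over all factorizations $g=\exp Y_1\cdots\exp Y_j$. This
function is subadditive, and invariant under inversion and conjugation. Applying \eqref{eq-BCH} to the successive partial
products gives
\begin{equation}\label{eq-log}
|g|<s\leq a/2\qquad\Longrightarrow\qquad g=\exp X\quad\textrm{for some }X\textrm{ with }\|X\|\leq1.01\,s\,.
\end{equation}

On a homogeneous space $Q$ of $G$ we set $\rho(x,y):=\inf\{|g|:gx=y\}$. This is a continuous $G$-invariant metric,
and equivariant maps between homogeneous spaces are $1$-Lipschitz. Cutting a factorization in the middle gives the
{\it midpoint property}: if $\rho(x,y)<r$, then some $z$ satisfies $\rho(x,z)<r/2$ and $\rho(z,y)<r/2$.

We write $B(x,r)$ for the open ball and $v(r)$ for its measure with respect to the invariant probability measure on $Q$.

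\subsection{Volumes of balls}

Let $Q=G/K$ have dimension $d$ and base point $o$, and let $\kk$ be the Lie algebra of $K$.

\begin{lem}\label{lem-vol}
For $0<r\leq2\pi$ we have $v(r)\geq(r/2\pi)^d$.
\end{lem}
\begin{proof}
Choose an invariant inner product on $\g$ which is standard in the central coordinates. The associated normal
homogeneous Riemannian metric on $Q$ has non-negative curvature. Its geodesics through $o$ are the curves
$t\mapsto\exp(tX)o$ with $X\in\kk^\perp$.

Suppose that such a geodesic is minimizing on $[0,1]$. Then so is its horizontal lift $t\mapsto\exp(tX)$. Hence, in a
Cartan subalgebra containing $X$, we have $\langle X,X\rangle\leq\langle X-\Lambda,X-\Lambda\rangle$ for every
$\Lambda$ with $\exp\Lambda=1$. Taking $\Lambda=\pm2\pi\alpha^\vee$ gives $|\alpha(X)|\leq2\pi$ for every real root
$\alpha$. Taking for $\Lambda$ the central coordinate vectors times $\pm2\pi$ gives $|X_i|\leq\pi$. Thus $\|X\|\leq2\pi$.

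Let $D\subset\kk^\perp$ be the star-shaped domain bounded by the tangent cut locus, and let $J$ be the Jacobian of the
Riemannian exponential map ${\rm Exp}$. By Bishop's comparison theorem \cite[Ch.~III]{Ch}, $J(tX)\geq J(X)$ for $X\in D$
and $0<t\leq1$. So ${\rm Exp}(tD)$ has Riemannian volume
$$
t^d\int_DJ(tX)\,dX\geq t^d\,{\rm vol}(Q)\,.
$$
By the previous paragraph, ${\rm Exp}(tD)\subset B(o,r)$ whenever $t<r/2\pi$.
\end{proof}

\begin{lem}\label{lem-double}
For $0<r\leq a/3$ we have $v(r)\leq22^d\,v(r/2)$.
\end{lem}
\begin{proof}
Equip the $d$-dimensional space $\g/\kk$ with the quotient norm. In the image of the ball $\{\|X\|\leq1.01r\}$, choose a
maximal set of points at mutual distances greater than $r/10$. Comparing volumes shows that it has at most
$(1.06/0.05)^d\leq22^d$ elements. Lift them to elements $Z_i\in\g$ with $\|Z_i\|\leq1.01r$.

Let $y\in B(o,r)$. By \eqref{eq-log}, $y=\exp(X)o$ with $\|X\|\leq1.01r$. Write $X=Z_i+Y+E$ with $Y\in\kk$ and
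$\|E\|\leq r/10$, so that $\|Y\|\leq2.12r\leq a$. Then $y=\exp(X')o$ with $X':=X*(-Y)$, and $\|X'-Z_i\|\leq0.12r$ by
\eqref{eq-BCH}. A second application of \eqref{eq-BCH} gives $\|(-Z_i)*X'\|<r/2$. Therefore $y\in B(\exp(Z_i)o,r/2)$.
\end{proof}

\subsection{An isotropy group has no small overgroups}

The next lemma is a relative version of the classical doubling argument showing that Lie groups have no small subgroups.

\begin{lem}\label{lem-nss}
Let $H$ be a closed subgroup satisfying \eqref{eq-period}, and let $x$ be the base point of $G/H$. Let $K\supset H$ be a
subgroup such that $\rho(kx,x)\leq\frac14\min(a,\eps)$ for all $k\in K$. Then $K=H$.
\end{lem}
\begin{proof}
Let $\sigma:=\sup_{k\in K}\rho(kx,x)$ and assume that $\sigma>0$. By \eqref{eq-log}, every point of $Kx$ has the form
$\exp(X)x$ with $\|X\|\leq1.02\sigma$. Choose $k\in K$ with $\rho(kx,x)>0.9\sigma$, and write $kx=\exp(X)x$ in this way.

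We have $\exp X\in kH\subset K$. So $\exp(2X)x$ lies in $Kx$, and it equals $\exp(X')x$ for some $X'$ with
$\|X'\|\leq1.02\sigma$. Set $Y:=(-X')*(2X)$. Then $\exp Y\in H$, and \eqref{eq-BCH} gives
$$
\|Y-2X+X'\|\leq0.011\sigma\qquad\textrm{and}\qquad\|Y\|\leq3.1\sigma<\eps\,.
$$
Hence $Y\in\h$ by \eqref{eq-period}, and $\|X-Y/2\|\leq0.52\sigma$. It follows that
$$
kx=\exp(X)\exp(-Y/2)x=\exp\big(X*(-Y/2)\big)x\,,\qquad\textrm{where}\quad\|X*(-Y/2)\|\leq0.54\sigma\,.
$$
This contradicts the choice of $k$. Therefore $\sigma=0$, which means that $K=H$.
\end{proof}

\section{A module associated to the principal orbit}\label{sec-3}

From now until the end of Section \ref{sec-4} we fix an action on $M$, with principal orbit $P$ of dimension $d\geq1$
and minimal period $\eps\leq2\pi$. We set
$$
r:=\frac{a\eps}{200}\qquad\textrm{and}\qquad\delta:=22^{-d}\,.
$$
Observe that $4r\leq\frac14\min(a,\eps)$. On the real Hilbert space $L^2(P)$ we consider the averaging operator
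$$
(Af)(y):=\frac1{v(r)}\int_{B(y,r)}f\,.
$$
It is self-adjoint, commutes with $G$, and preserves positivity. The square of its Hilbert--Schmidt norm is $1/v(r)$.

\begin{lem}\label{lem-A}
For every ball $B\subset P$ of radius $r$ we have $A{\bf 1}_B\geq\delta\,{\bf 1}_B$ pointwise.
\end{lem}
\begin{proof}
Let $y\in B$. By the midpoint property, $B\cap B(y,r)$ contains a ball of radius $r/2$. Hence
$A{\bf 1}_B(y)\geq v(r/2)/v(r)$, which is at least $\delta$ by Lemma \ref{lem-double}.
\end{proof}

Let $W\subset L^2(P)$ be the sum of the eigenspaces of $A$ whose eigenvalues have absolute value at least $\delta/2$.
It is a $G$-module, and it contains the constants.

\begin{prop}\label{prop-dim}
We have $\dim W\leq(C/\eps)^d$, where $C:=4\cdot22^2\cdot400\pi/a$.
\end{prop}
\begin{proof}
The Hilbert--Schmidt norm gives $(\delta/2)^2\dim W\leq1/v(r)$. By Lemma \ref{lem-vol} we get
$\dim W\leq4\cdot22^{2d}(2\pi/r)^d$.
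\end{proof}

\section{Orbits and slices inside $W$}\label{sec-4}

We fix a point $x\in M$, with isotropy group $H$ and slice $S$.

\subsection{The orbit}

\begin{prop}\label{prop-orbit}
There is a vector $w\in W$ whose stabilizer is exactly $H$.
\end{prop}
\begin{proof}
Choose an equivariant map $p:P\to Gx$, and let $F$ be the indicator function of the non-empty open set
$p^{-1}\big(B(x,r)\big)$. It is fixed by $H$.

We first check that $AF\geq\delta F$. If $F(y)=1$, there is $g$ with $|g|<r$ and $g\,p(y)=x$. The ball $B:=B(gy,r)$
contains $y$, and $p(B)\subset B(x,r)$. Hence $F\geq{\bf 1}_B$, and $AF(y)\geq\delta$ by Lemma \ref{lem-A}.
In particular $\|AF\|\geq\delta\|F\|$.

Write $F=w+w'$ with $w\in W$ and $w'\in W^\perp$. Then $w$ is fixed by $H$, and $\|Aw'\|\leq\frac\delta2\|F\|$.
Let $K\supset H$ be the stabilizer of $w$, and let $k\in K$. Since $W$ and $W^\perp$ are stable under $A$ and $G$,
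$$
\langle AF,kAF\rangle=\|Aw\|^2+\langle Aw',kAw'\rangle\geq\|AF\|^2-2\|Aw'\|^2\geq\tfrac12\delta^2\|F\|^2>0\,.
$$
Now $AF$ vanishes outside $p^{-1}\big(B(x,2r)\big)$, and $kAF$ vanishes outside $p^{-1}\big(B(kx,2r)\big)$.
These two sets must therefore meet, so that $\rho(kx,x)<4r$. Lemma \ref{lem-nss} gives $K=H$.
\end{proof}

\subsection{The slice}

The minimal period controls the weights of $S$, because $S$ sits inside $M$.

\begin{lem}\label{lem-slice}
Every $X\in\h$ acts on $S$ with operator norm at most $2\pi\|X\|/\eps$.
\end{lem}
\begin{proof}
Let $\theta>0$ be the operator norm of $X$ on $S$. There is a plane in $S$ on which $X$ generates a rotation of angular
speed $\theta$. A non-zero vector $s$ of this plane satisfies $\exp(2\pi X/\theta)s=s$ and $X\cdot s\neq0$. The same
holds for the point $[1,s]\in G\times_HS\subset M$. Hence $2\pi\|X\|/\theta\geq\eps$.
\end{proof}

\begin{prop}\label{prop-slice}
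Every irreducible summand of $S$ is isomorphic to an $H$-submodule of $W$.
\end{prop}
\begin{proof}
Write $S=\bigoplus_jS_j$ with each $S_j$ irreducible. The vectors $s\in S$ such that $[1,s]$ lies on a principal orbit
form a dense subset. We can thus choose such an $s=\sum_js_j$ with all $s_j\neq0$. Its stabilizer $L$ is contained in $H$
and fixes every $s_j$. We identify $P$ with $G/L$, with base point $o$. Fix $j$, and let $u$ be the unit vector in the
direction of $s_j$.

We claim that for $h,h'\in H$,
\begin{equation}\label{eq-angle}
\rho(ho,h'o)<3r\qquad\Longrightarrow\qquad\langle hu,h'u\rangle\geq\tfrac12\,.
\end{equation}
We may assume that $h'=1$. By \eqref{eq-log} we have $h=\exp(X)l$ with $l\in L$ and $\|X\|\leq3.03r<\eps$. As
$\exp X\in H$, property \eqref{eq-period} gives $X\in\h$. By Lemma \ref{lem-slice}, the distance from $hu=\exp(X)u$ to $u$
is at most $2\pi\cdot3.03r/\eps<0.1$. This proves the claim.

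Let $\beta:={\bf 1}_{B(o,r)}$. Using the Haar probability measure on $H$, define
$$
f:=\int_H(h\beta)\otimes(hu)\,dh\in L^2(P)\otimes S_j\qquad\textrm{and}\qquad f_0:=\int_Hh\beta\,dh\in L^2(P)\,.
$$
The element $f$ is fixed by $H$. The function $f_0$ is non-negative and non-zero, and $Af_0\geq\delta f_0$ by
Lemma \ref{lem-A}. Since $\langle h\beta,h'\beta\rangle\geq0$ and $\langle hu,h'u\rangle\leq1$, we have $\|f\|\leq\|f_0\|$.

The number $\langle Ah\beta,h'\beta\rangle$ is non-negative, and it vanishes unless $\rho(ho,h'o)<3r$. So
\eqref{eq-angle} gives
$$
\big\langle(A\otimes1)f,f\big\rangle=\iint\langle Ah\beta,h'\beta\rangle\,\langle hu,h'u\rangle\,dh\,dh'
\geq\tfrac12\langle Af_0,f_0\rangle\geq\tfrac\delta2\|f_0\|^2\,.
$$
Thus $f\neq0$ and $\langle(A\otimes1)f,f\rangle\geq\frac\delta2\|f\|^2$. All eigenvalues of $A$ on $W^\perp$ are smaller
than $\delta/2$, so $f$ does not lie in $W^\perp\otimes S_j$. Its projection to $W\otimes S_j$ is then a non-zero
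$H$-invariant tensor, that is, a non-zero $H$-linear map $S_j\to W$. This map is injective because $S_j$ is irreducible.
\end{proof}

\section{Minimal periods and examples}\label{sec-5}

\subsection{The minimal period of a representation}\label{sec-lower}

Let $V$ be a $G$-module. If $\exp(X)y=y$ and $X\cdot y\neq0$ for some $y\in V$, then $X$ has an eigenvalue in
$2\pi i(\Z\setminus\{0\})$. So $X$ acts with operator norm at least $2\pi$, and $\|X\|$ is bounded below in terms of $V$.
Together with the Mostow--Palais theorem, this shows that $\eps(M)>0$.

\begin{prop}\label{prop-lower}
If $G$ is semisimple and $M$ embeds equivariantly into a non-zero module $V$, then $\eps(M)\geq2\pi/\dim V$.
\end{prop}
\begin{proof}
Choose a Cartan subalgebra containing a given $X\in\g$, and let $E$ be an irreducible summand of $V\otimes\C$. Any two
weights of $E$ are joined by a chain of fewer than $\dim V$ steps, each step being a root. The weights of $E$ have mean
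zero, because $G$ is semisimple. Hence every weight satisfies $|\mu(X)|\leq\|X\|\dim V$. Now apply the observation above.
\end{proof}

\begin{rem}\label{rem-S2S3}
Identify $U(1)$ with the diagonal torus of $SU(2)$. For $q\geq1$ let $H_q:=\{(z^q,z)\}\subset SU(2)^2$. The quotient
$M_q:=SU(2)^2/H_q$ is the unit sphere bundle of an oriented rank $4$ bundle over $S^2$ with $w_2=0$. It is therefore
diffeomorphic to $S^2\times S^3$. The element $X=\big(0,\frac{2\pi}q{\rm diag}(i,-i)\big)$ satisfies $\exp X\in H_q$, but
does not lie in the Lie algebra of $H_q$. So $\eps(M_q)\leq4\pi/q$, and $N(M_q)\geq q/2$.
\end{rem}

\subsection{Semisimple isotropy groups}

\begin{prop}\label{prop-ss}
Let $G$ be semisimple of dimension $n\geq3$, and let $H$ be a closed connected subgroup which is semisimple or trivial.
If $\exp X\in H$ and $\|X\|<2\pi/n$, then $X\in\h$.
\end{prop}
\begin{proof}
Choose a maximal torus of $H$ containing $g:=\exp X$. Since $\|X\|<\pi$, the operator $\ad X$ is the principal logarithm
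of $\Ad g$. It therefore acts on each weight space $\g_\mu\subset\g\otimes\C$ of this torus by a scalar $i\theta(\mu)$,
with $|\theta(\mu)|\leq\|X\|$. Let $Y\in\h$ be the element of the Lie algebra of the torus such that
$\alpha(Y)=\theta(\alpha)$ for all simple roots $\alpha$ of $H$.

If $\mu$ and $\mu+\alpha$ are both weights, then $\theta(\mu+\alpha)-\theta(\mu)-\theta(\alpha)$ lies in $2\pi\Z$ and has
absolute value less than $2\pi$. So it is zero. It follows that $\theta(\mu)-\mu(Y)$ is constant on the weights of each
irreducible $H$-summand $E$ of $\g\otimes\C$.

We sum over the weights of $E$, with multiplicities. As $H$ has no non-trivial character, $\sum\mu(Y)=0$ and
$\sum\theta(\mu)\in2\pi\Z$. The latter sum has absolute value at most $n\|X\|<2\pi$, so it vanishes too. The constant is
thus zero for every $E$. Hence $\ad X=\ad Y$, and $X=Y\in\h$.
\end{proof}

\subsection{Actions which need large modules}\label{sec-ex}

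\subsubsection*{A torus action}

Let $T=(\R/2\pi\Z)^d$, and let $\Gamma\cong(\Z/\ell)^d$ be its $\ell$-torsion subgroup, with coordinate characters
$\chi_1,\dots,\chi_d$. For each character $\chi$ of $\Gamma$ consider the faithful $\Gamma$-module
$$
V_\chi:=\C_\chi^{\oplus k}\oplus\C_{\chi_1}\oplus\cdots\oplus\C_{\chi_d}\,.
$$
The unit sphere of $V_\chi\oplus\R$ has free orbits, and it has a fixed point with tangent module $V_\chi$. Let $Y$ be an
equivariant connected sum of these $\ell^d$ spheres, taken along free orbits. It is a closed connected $\Gamma$-manifold of
dimension $2(k+d)$.

Set $M:=T\times_\Gamma Y$, which has dimension $3d+2k$. All isotropy groups are contained in $\Gamma$, and $\Gamma$ is one
of them. Hence the orbits have dimension $d$, and $\eps(M)=2\pi/\ell$.

If $M$ embeds into $V$, then differentiating at the points fixed by $\Gamma$ shows that every $V_\chi$ is a
$\Gamma$-submodule of $V$. So $V\otimes\C$ contains each character of $\Gamma$ at least $k$ times, and
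\begin{equation}\label{eq-ex1}
N(M)\geq k\,\ell^d\,.
\end{equation}

\subsubsection*{A homogeneous space}

Let $G=SU(2)^k$ with $k\geq2$, and let $U(1)^k$ be its diagonal torus. Let $\Gamma$ be the $2\ell$-torsion subgroup of
this torus, and let
$$
H:=\{(z_1,\dots,z_k)\in\Gamma\ :\ (z_1\cdots z_k)^\ell=1\}\,,
$$
which has index $2$ in $\Gamma$. Set $M:=G/H$.

If $X\neq0$ and $\exp X$ is conjugate to an element of $H$, then $\exp(2\ell X)=1$. Some component of $X$ is then conjugate
to ${\rm diag}(i\theta,-i\theta)$ with $|\theta|\geq\pi/\ell$, so that $\|X\|\geq2\pi/\ell$. Equality is attained by a
logarithm of $(e^{i\pi/\ell},e^{i\pi/\ell},1,\dots,1)\in H$. Thus $\eps(M)=2\pi/\ell$.

Let $y\in V$ have stabilizer $H$. Its weight components in $V\otimes\C$ have weights that are trivial on $H$, hence lie in
$2\ell\Z^k+\Z\cdot(\ell,\dots,\ell)$. They do not all lie in $2\ell\Z^k$, since $\Gamma$ does not fix $y$. So
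$V\otimes\C$ has a weight all of whose coordinates are odd multiples of $\ell$. An irreducible summand containing this
weight is a tensor product of $k$ modules, each of dimension at least $\ell+1$. Therefore
\begin{equation}\label{eq-ex2}
N(M)\geq(\ell+1)^k\,.
\end{equation}

\section{Proof of the main results and perspectives}\label{sec-6}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $d=0$ the action is trivial, and the statement is Whitney's theorem. Let $d\geq1$. By Proposition \ref{prop-dim}, it is
enough to embed $M$ into $W^{2m+1}$. The rest of the argument is that of Whitney and Wasserman \cite{Wa}, which we recall.

Let $x\in M$ have isotropy group $H$ and slice $S$. Propositions \ref{prop-orbit} and \ref{prop-slice} provide a vector
$w\in W$ with stabilizer $H$, and an injective $H$-linear map $j$ from $S$ to a power of $W$. The equivariant map
$$
[g,s]\longmapsto\big(gw,\,g\,j(s)\big)
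$$
is an injective immersion of $G\times_HS$ into a power of $W$. Indeed, its first component embeds the base $G/H$, and its
second component is linear and injective on each fibre.

Cover $M$ by finitely many such neighbourhoods $U_i$, with injective immersions $\iota_i$. Let $(\phi_i)$ be a smooth
invariant partition of unity subordinate to this cover. Since $W$ contains the trivial module, the map
$(\phi_i,\phi_i\iota_i)_i$ is an equivariant embedding $\iota:M\to W\otimes\R^t$ for some $t$.

For a linear map $\Lambda:\R^t\to\R^{2m+1}$, the composite $(1\otimes\Lambda)\circ\iota$ is again equivariant. Choose a basis
of $W$, and let $\iota^{(b)}:M\to\R^t$ be the corresponding components of $\iota$. For each $b$, the non-zero vectors of the
form $\iota^{(b)}(x)-\iota^{(b)}(y)$, or of the form $d\iota^{(b)}(\tau)$ with $\tau\in TM$, are parametrized by manifolds of
dimension $2m$. Killing a given non-zero vector is a condition of codimension $2m+1$ on $\Lambda$. So almost every $\Lambda$
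kills none of these vectors. For such a $\Lambda$ the composite is an injective immersion of $M$ into
$W\otimes\R^{2m+1}$. It is an embedding because $M$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Statements (1) and (2) are \eqref{eq-ex1} and \eqref{eq-ex2}. Note that $m\geq4d$ implies $k=(m-3d)/2\geq m/8$.
Statement (3) is Proposition \ref{prop-lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Let $H$ be an isotropy group, and let $e\leq\kappa$ be the exponent of its component group. If $\exp X\in H$, then
$\exp(eX)$ lies in the identity component of $H$.

In case (1) this means that $\exp(eX)=1$, so either $X=0$ or $\|eX\|\geq2\pi$. Hence $\eps\geq2\pi/\kappa$.

In case (2) we may divide $G$ by the kernel of the action, which preserves the hypotheses. Then $G$ acts effectively
on a principal orbit, by isometries of some Riemannian metric. Thus $n=\dim G\leq d(d+1)/2\leq d^2$.
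Proposition \ref{prop-ss} gives $\eps\geq2\pi/(\kappa d^2)$. In both cases we conclude by Theorem \ref{thm-main}.

In case (3) we may replace $G$ by its universal cover, and write $M=G/H$. The homotopy exact sequence shows that $H$ is
connected and that $\pi_1(H)\cong\pi_2(M)\cong H_2(M,\Z)$ is finite. So $H$ is semisimple or trivial, and (2) applies
with $\kappa=1$.
\end{proof}

\begin{rem}
Suppose that $G$ has $q$ connected components, and let $G^0$ be the identity component. A $G^0$-equivariant embedding
$\iota:M\to V$ gives a $G$-equivariant embedding $x\mapsto\big(g\mapsto\iota(gx)\big)$ into the coinduced module, which has
dimension $q\dim V$. Theorem \ref{thm-main} therefore holds for every compact Lie group, with an extra factor $q$ and with
$\eps$ computed for $G^0$.
\end{rem}

\subsection*{Perspectives}

We have made no attempt to optimize $C$. The examples which attain the exponent $d$ in Theorem \ref{thm-main} are
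torus actions. For semisimple groups, Theorem \ref{thm-sharp}(2) only shows that the best exponent lies between
$d/3$ and $d$, and we have not determined it. We also do not know whether the factor $d^{2d}$ in
Corollary \ref{cor-main}(3) can be replaced by a simple exponential in $d$.

\end{document}
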